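\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,array}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cT}{{\cal T}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\hf}{\frac{1}{2}}
\newcommand{\nsl}{n\!\!\!/}

\title{Angular momentum sum rule for nuclei of any spin\\ and for transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive an exact angular momentum sum rule for hadronic systems of any spin, and for transitions between systems of different spin and mass. It holds separately for gluons and for each quark flavor, at every spacelike momentum transfer.
\end{abstract}

\section{Introduction}
How the spin of a hadron is shared among its quarks and gluons remains a central problem of QCD. Two decompositions are in common use, due to Jaffe and Manohar \cite{JM} and to Ji \cite{Ji}. We work with the second. For the nucleon its terms are fixed by Generalized Parton Distributions (GPDs), which enter deeply virtual Compton scattering:
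\begin{equation}
\label{Ji}
J_q=\hf\int dx\,x\,[H_q(x,0,0)+E_q(x,0,0)] .
\end{equation}

Taneja and Liuti \cite{TL} extended this relation to spin one (see also \cite{AC,TKLG}). In terms of the deuteron GPDs of Ref.~\cite{Berger} they obtained
\begin{equation}
\label{TL}
J_q=\hf\int dx\,x\,H_2^q(x,0,0).
\end{equation}
Cosyn {\it et al.} \cite{CCFL} later included all the terms allowed by the non-conservation of the separate quark and gluon energy-momentum tensors (see also \cite{PS}). In the rest frame they found instead
\begin{equation}
\label{CCFL}
J_q=\hf\int dx\,x\,[H_2^q(x,0,0)+H_5^q(x,0,0)] .
\end{equation}
The form factors and GPD moments for spin 3/2 are given in \cite{KS,Fu}.

For arbitrary spin, Cotogno, Lorc\'e and Lowdon \cite{CLL} proved the sum rule for the sum over all partons, and left the separate contributions open. The non-conserved form factors have since been classified \cite{CLLM,STY}, but to our knowledge they have not been connected to GPDs for general spin. Angular momentum in transitions was defined by Kim {\it et al.} \cite{KWGW}. They related it to a GPD for $N\to\Delta$ at leading order in $1/N_c$, where the two masses coincide.

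Here we treat all these cases together. Let the initial and final states have masses $M,M'>0$, spins $j,j'$, and spin matrices ${\bf S},{\bf S}'$. Let $\cH^a$ be the matrix of light-front helicity amplitudes of the unpolarized twist-two operator of parton $a$, with transverse momentum transfer $\Delta_T$ along the $x$ axis. For the light-front angular momentum form factor at helicity $\lambda$ we obtain
\begin{equation}
\label{main}
\boxed{\;J^a_\lambda(t)=\int_{-1}^1 dx\,x\left[\lambda\,\cH^a+\frac{M'S'_x\,\cH^a-M\,\cH^a S_x}{\Delta_T}\right]_{\lambda\lambda}\!(x,0,t),\qquad t=-\Delta_T^2 .\;}
\end{equation}
The angular momentum is the limit $t\to0$. For elastic scattering we also derive the Breit frame sum rule, Eq.~(\ref{breit}), for any spin, skewness and momentum transfer.

Three consequences follow. First, the rest frame angular momentum can be read from any pair of neighboring helicities, Eq.~(\ref{pair}). Second, the light-front and rest frame angular momenta of a parton species differ by a moment of a forward tensor polarized distribution, Eq.~(\ref{diff}). This reconciles Eqs.~(\ref{TL}) and (\ref{CCFL}), each of which is exact for one of the two definitions. Third, we obtain the $N\to\Delta$ sum rule with no expansion in $1/N_c$ or in the mass difference, Eq.~(\ref{ND}).

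\section{QCD decomposition of nuclear spin}
\label{sec2}
We use $v^\pm=v^0\pm v^3$, $v_{R,L}=v^1\pm iv^2$, and a null vector $n$ with $n\cdot v=v^+$. For transverse vectors $u\times v=\epsilon^{kl}u^kv^l$, with $\epsilon^{12}=1$. The kinematic variables are $P=(p+p')/2$, $\Delta=p'-p$, $t=\Delta^2$ and $\xi=-\Delta^+/2P^+$.

States are covariantly normalized one-particle states of the strong interaction, and resonances are treated as stable. As in the derivation of Eq.~(\ref{Ji}), matrix elements of local operators are taken to be smooth in the momenta. The limit $t\to0$ is taken after integrating over $x$.

A four-vector is represented by the matrix $V=v^0+{\bf v}\cdot\boldsymbol\sigma$, on which $\Lambda\in SL(2,\mathbb C)$ acts by $V\to\Lambda V\Lambda^\dagger$. Light-front helicity states $|p,\lambda\rangle$ are obtained from states at rest by the boost $L(p)$:
\begin{equation}
\label{L}
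V=\begin{pmatrix}v^+&v_L\\ v_R&v^-\end{pmatrix},\qquad
L(p)=\frac{1}{\sqrt{Mp^+}}\begin{pmatrix}p^+&0\\ p_R&M\end{pmatrix}.
\end{equation}
They transform with the spin $j$ matrix $D$ of a Wigner rotation,
\begin{equation}
\label{wigner}
U(\Lambda)|p,\lambda\rangle=\sum_\sigma|\Lambda p,\sigma\rangle D_{\sigma\lambda}(W),\qquad W=L(\Lambda p)^{-1}\Lambda L(p)\in SU(2).
\end{equation}

Ji's decomposition is built on the densities $x^\mu T_a^{\alpha\nu}-x^\nu T_a^{\alpha\mu}$, where $T_a^{\mu\nu}$ is the symmetric, gauge invariant energy-momentum tensor of a quark flavor or of the gluons. Since $T_a^{\mu\nu}$ is not conserved, one must specify how the density is integrated. There are two standard choices.

The {\it light-front} definition \cite{LMP,KWGW} uses a frame with $\Delta^+=0$ and $P_\perp=0$. There $t=-\Delta_\perp^2$ and $\Delta^-=(M'^2-M^2)/P^+$. For $|\lambda|\le\min(j,j')$, invariance under rotations about the $z$ axis gives
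\begin{equation}
\label{defLF}
\frac{\langle p',\lambda|T_a^{+k}|p,\lambda\rangle}{2P^+}=-\frac i2\,\epsilon^{kl}\Delta^l\,J^a_\lambda(t)+\Delta^k R^a_\lambda(t),\qquad k=1,2 .
\end{equation}
The Fourier transform of this vector is the transverse momentum density. Its angular momentum is obtained by applying $-i\epsilon^{ik}\partial/\partial\Delta^i$ at $\Delta_\perp=0$, and equals $J^a_\lambda(0)$.

The {\it Breit frame} definition \cite{Polyakov,CCFL} applies to elastic matrix elements. One sets ${\bf P}=0$, so that $P^0=\sqrt{M^2-t/4}$, and uses canonical spin states. Let $\cT_a^{\mu\nu}(\boldsymbol\Delta)$ be the resulting matrix in spin space. By parity $\cT_a^{0k}$ is odd in $\boldsymbol\Delta$. Rotational covariance then fixes its dipole part up to one form factor,
\begin{equation}
\label{defB}
\frac{\Tr[S^l\,\cT_a^{0k}]}{2P^0}=\frac i2\,\tau_j\,\epsilon^{klm}\Delta^m g_a(t),\qquad \tau_j=\Tr S_z^2=\frac{j(j+1)(2j+1)}{3}.
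\end{equation}
We show in Section~\ref{sec4} that the angular momentum of parton $a$ in a nucleus at rest is $g_a(0)\,{\bf S}$. The trace of $T_a^{\mu\nu}$ enters neither definition.

With Wilson lines understood, the GPD matrices are
\begin{align}
\cH^q_{\lambda'\lambda}&=\hf\int\frac{d\kappa}{2\pi}\,e^{i\kappa xP^+}\langle p',\lambda'|\bar\psi_q(-\tfrac\kappa2n)\gamma^+\psi_q(\tfrac\kappa2n)|p,\lambda\rangle,\nonumber\\
\cH^g_{\lambda'\lambda}&=\frac1{2xP^+}\int\frac{d\kappa}{2\pi}\,e^{i\kappa xP^+}\langle p',\lambda'|F^{+\alpha}(-\tfrac\kappa2n)F_\alpha{}^{+}(\tfrac\kappa2n)|p,\lambda\rangle .
\end{align}
Their moments are matrix elements of the symmetric traceless twist-two operators of rank $N$, with $N$ even for gluons \cite{Diehl}:
\begin{equation}
\label{moments}
A_N\equiv\int_{-1}^1dx\,x^{N-1}\cH=\frac{\langle p'|O^{+\cdots+}|p\rangle}{2(P^+)^N}.
\end{equation}
For $N=2$ the operator is the traceless part of $T^{\mu\nu}$. We omit the label $a$ when it is not needed, and $\cH(x,\xi,t)$ denotes the matrix at $P_\perp=0$, $\Delta_\perp=(\Delta_T,0)$. For the nucleon \cite{Diehl},
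\begin{equation}
\label{nucleon}
\cH_{\pm\hf,\pm\hf}=\frac{(1-\xi^2)H-\xi^2E}{\sqrt{1-\xi^2}},\qquad
\cH_{-\hf,\hf}=-\cH_{\hf,-\hf}=\frac{\Delta_T\,E}{2M\sqrt{1-\xi^2}} .
\end{equation}

\section{Generalized parton distributions and light-front spin sum rule}
\label{sec3}
The GPDs give $T^{++}$, while Eq.~(\ref{defLF}) requires $T^{+k}$. The two are usually linked through a covariant parametrization, which has to be constructed anew for each pair of spins. We link them directly, by a Lorentz transformation that tilts the light front. The action of such transformations on one-particle states is well known \cite{LS}, and we recompute it to fix the signs.

The matrices $L(p)$ form a group. Its elements have $W=1$, and they rescale $O^{+\cdots+}$ and $(P^+)^N$ by the same factor. They can bring $P^+$ and $P_\perp$ to any values, and they leave $\xi$ and $\tilde\Delta=\Delta_\perp+2\xi P_\perp$ unchanged. In every frame, therefore, $A_N=A_N(\xi,\tilde\Delta)$.

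Now let $\eta$ be an infinitesimal transverse vector and consider
\begin{equation}
\label{tilt}
\Lambda=\begin{pmatrix}1&\eta_L\\0&1\end{pmatrix}:\qquad \delta v^+=2\eta\cdot v_\perp,\quad \delta v_\perp=\eta\,v^-,\quad\delta v^-=0 .
\end{equation}
By Eqs.~(\ref{L}) and (\ref{wigner}), the first row of $W$ is
\[
\frac{(p^++\eta_Lp_R,\ \eta_LM)}{\sqrt{p^+(p^++2\eta\cdot p_\perp)}}=\Big(1+i\,\frac{\eta\times p_\perp}{p^+},\ \frac{\eta_LM}{p^+}\Big)
\]
to first order. An $SU(2)$ matrix is determined by its first row, so
\begin{equation}
\label{DW}
D(W)=1+\frac{2i}{p^+}\,\eta\times(p_\perp S_z+M S_\perp).
\end{equation}
The same formula with primed quantities holds for the final state.

The operator transforms as $U^\dagger O^{+\cdots+}U=O^{+\cdots+}+2N\eta^kO^{k+\cdots+}$. As an identity between helicity matrices,
\begin{equation}
\label{cov}
\langle p'|O^{+\cdots+}+2N\eta^kO^{k+\cdots+}|p\rangle=D(W')^\dagger\,\langle\Lambda p'|O^{+\cdots+}|\Lambda p\rangle\,D(W).
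\end{equation}
We apply it in the frame of Eq.~(\ref{defLF}), where $p^+=p'^+=P^+$ and $p'_\perp=-p_\perp=\Delta_\perp/2$. There Eq.~(\ref{tilt}) gives
\[
\delta P^+=0,\qquad\delta\xi=-\frac{\eta\cdot\Delta_\perp}{P^+},\qquad\delta\tilde\Delta=\eta\,\frac{M'^2-M^2}{P^+}.
\]
The terms of Eq.~(\ref{cov}) linear in $\eta^k$ are then
\begin{align}
\label{master}
\frac{N\,\langle p'|O^{k+\cdots+}|p\rangle}{(P^+)^{N-1}}={}&-\Delta^k\frac{\partial A_N}{\partial\xi}+(M'^2-M^2)\frac{\partial A_N}{\partial\tilde\Delta^k}\nonumber\\
&-i\epsilon^{kl}\Big[\Delta^l\,(S'_zA_N+A_NS_z)+2M'S'^{\,l}A_N-2MA_NS^l\Big].
\end{align}

Take the element $\lambda'=\lambda$. By rotational invariance about $z$, $(A_N)_{\lambda\lambda}$ depends only on $\xi$ and $|\tilde\Delta|$. Both derivative terms are thus parallel to $\Delta^k$, and they disappear on contraction with $\epsilon^{km}\Delta^m$. What remains is
\begin{equation}
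\label{allN}
\frac{iN\,\epsilon^{km}\Delta^m\,\langle p',\lambda|O^{k+\cdots+}|p,\lambda\rangle}{2\Delta_\perp^2\,(P^+)^{N-1}}
=\left[\lambda A_N+\frac{\Delta^l\,(M'S'^{\,l}A_N-MA_NS^l)}{\Delta_\perp^2}\right]_{\lambda\lambda}.
\end{equation}
For $N=2$ the left side equals $J_\lambda(t)$, by Eq.~(\ref{defLF}). Choosing $\Delta_\perp=(\Delta_T,0)$ proves the sum rule (\ref{main}).

The proof uses neither conservation of $T_a^{\mu\nu}$ nor any discrete symmetry. It also identifies every Mellin moment of the integrand of Eq.~(\ref{main}) with the rotational part of a local operator $O^{k+\cdots+}$. The integrand thus extends to all spins the nucleon distribution $x(H+E)/2$ of Ref.~\cite{HJL}.

For $M'\neq M$ the contributions of all partons cancel at $t=0$. Indeed, conservation of the total tensor gives $\langle T^{+l}\rangle=2\Delta^k\langle T^{kl}\rangle/\Delta^-$. The curl of this vector at $\Delta_\perp=0$ is proportional to $\epsilon^{kl}\langle T^{kl}\rangle=0$, so $\sum_aJ^a_\lambda(0)=0$.

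For elastic matrix elements we define helicity flip GPDs at $\xi=0$ by
\begin{equation}
\label{defE}
\cH_{\lambda,\lambda+1}-\cH_{\lambda+1,\lambda}=c_\lambda\frac{\Delta_T}{M}\,\cE_\lambda,\qquad c_\lambda^2=j(j+1)-\lambda(\lambda+1).
\end{equation}
Since $(S_x)_{\lambda+1,\lambda}=(S_x)_{\lambda,\lambda+1}=c_\lambda/2$, Eq.~(\ref{main}) becomes
\begin{equation}
\label{elastic}
J_\lambda(t)=\int dx\,x\Big[\lambda\,\cH_{\lambda\lambda}+\hf c_{\lambda-1}^2\,\cE_{\lambda-1}-\hf c_\lambda^2\,\cE_\lambda\Big].
\end{equation}
At maximal helicity $c_j=0$ and $c_{j-1}^2=2j$, so that for every spin
\begin{equation}
\label{top}
J_j(t)=j\int dx\,x\,\big[\cH_{jj}+\cE_{j-1}\big].
\end{equation}
For the nucleon this is Eq.~(\ref{Ji}), by Eq.~(\ref{nucleon}).

For the deuteron we use the light-front polarization vectors. These are $\epsilon_0=p/M-Mn/p^+$, and $\epsilon_{\pm1}$ with vanishing plus component and transverse part $\mp(1,\pm i)/\sqrt2$. Inserting them in the parametrization of Ref.~\cite{Berger} at $\xi=0$ gives
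\begin{equation}
\label{deut}
\cH_{11}=H_1-\frac{H_5}3+\frac{\Delta_T^2}{4M^2}H_3,\qquad \cE_0=\frac{H_2}2-\cH_{11},\qquad \cH_{00}\big|_{t=0}=H_1+\frac23H_5 .
\end{equation}
Hence $J_1(t)=\hf\int dx\,x\,H_2(x,0,t)$. Eq.~(\ref{TL}) is therefore exact for each parton species, with all non-conserved terms included, if $J_q$ is read as the light-front angular momentum.

\section{Breit frame spin sum rule}
\label{sec4}
We now take identical initial and final particles, with $j\ge1/2$, and use parity and time reversal invariance. The main tool is the Melosh rotation \cite{Melosh}. Burkardt \cite{Burkardt} used it to interpret Eq.~(\ref{Ji}), and Carlson and Ji \cite{CJ} related Breit frame and light-front amplitudes to obtain angular conditions on currents of any spin.

The Breit frame has $P_\perp=0$, $P^+=P^0$ and $\boldsymbol\Delta=(\Delta_T,0,-2\xi P^0)$. We keep $t<0$ fixed and let $\xi$ vary over the physical range, where $\Delta_T^2=-t-4\xi^2(P^0)^2>0$. Canonical states are generated by the boost $B(p)\propto M+p^0+{\bf p}\cdot\boldsymbol\sigma$, and
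\[
B(p)^{-1}L(p)\propto\begin{pmatrix}M+p^+&-p_L\\ p_R&M+p^+\end{pmatrix}.
\]
For our momenta this is a rotation about $y$. In the canonical basis the moments (\ref{moments}) therefore become
\begin{equation}
\label{K}
K_N=e^{-i\theta_-S_y}A_N\,e^{-i\theta_+S_y},\qquad\tan\frac{\theta_\pm}2=\frac{\Delta_T}{2[M+(1\pm\xi)P^0]} .
\end{equation}
Using $\xi^2(P^0)^2+\Delta_T^2/4=(P^0)^2-M^2$, the total angle $\omega=\theta_++\theta_-$ satisfies
\begin{equation}
\tan\frac\omega2=\frac{\Delta_T(M+P^0)}{(M+P^0)^2-(P^0)^2+M^2}=\frac{\Delta_T}{2M}.
\end{equation}

Eq.~(\ref{K}) gives the polynomiality relations for any spin, which for spin one were found in \cite{TL,CFP}. Let $\vartheta$ be the polar angle of $\boldsymbol\Delta$, so that $\sin\vartheta\propto\Delta_T$ and $\cos\vartheta\propto\xi$ at fixed $t$. The matrix $e^{i\vartheta S_y}K_Ne^{-i\vartheta S_y}$ is the matrix element with $\boldsymbol\Delta$ along $z$, and with each plus component replaced by $v^0+\hat{\bf n}\cdot{\bf v}$, where $\hat{\bf n}=(-\sin\vartheta,0,\cos\vartheta)$.

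As a function of a general unit vector $\hat{\bf n}$, this is a polynomial of degree at most $N$. By rotational invariance about $\boldsymbol\Delta$, its element $(m',m)$ contains only the harmonics $Y_{\ell,\,m-m'}$ with $\ell\le N$. Thus, with $\mu=|m'-m|$,
\begin{equation}
\label{poly}
\int dx\,x^{N-1}\Big[e^{i(\vartheta-\theta_-)S_y}\,\cH\,e^{-i(\vartheta+\theta_+)S_y}\Big]_{m'm}=\Delta_T^{\mu}\sum_{r=0}^{N-\mu}\xi^r\,C^{Nr}_{m'm}(t),
\end{equation}
and the moment vanishes for $\mu>N$.

To isolate the angular momentum we write out the case $N=2$,
\begin{equation}
\label{K2}
K_2=\frac{\cT^{00}+2\cT^{03}+\cT^{33}}{2(P^0)^2}.
\end{equation}
Let $\Theta$ be the antiunitary time reversal operator in spin space, with $\Theta{\bf S}\Theta^{-1}=-{\bf S}$. Hermiticity, parity and time reversal give respectively
\[
\cT(\boldsymbol\Delta)^\dagger=\cT(-\boldsymbol\Delta),\qquad\cT(-\boldsymbol\Delta)=\pm\cT(\boldsymbol\Delta),\qquad\Theta\,\cT(\boldsymbol\Delta)\,\Theta^{-1}=\pm\cT(-\boldsymbol\Delta),
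\]
with the upper sign for the components $00$ and $kl$, and the lower sign for $0k$. Hence $\cT^{00}$ and $\cT^{kl}$ are Hermitian and even under $\Theta$, while $i\cT^{0k}$ is Hermitian and odd.

A Hermitian spin multipole of rank $r$ acquires the sign $(-1)^r$ under $\Theta$. So $\cT^{00}$ and $\cT^{kl}$ contain only even ranks, and $\cT^{0k}$ only odd ranks. Different ranks are orthogonal under the trace, and Eqs.~(\ref{K2}) and (\ref{defB}) give
\[
\Tr[S_yK_2]=\frac{\Tr[S_y\cT^{03}]}{(P^0)^2}=-i\,\tau_j\,\frac{\Delta_T}{P^0}\,g(t).
\]
Inserting Eq.~(\ref{K}), we arrive at the Breit frame sum rule,
\begin{equation}
\label{breit}
\boxed{\;g_a(t)=\frac{iP^0}{\tau_j\,\Delta_T}\int_{-1}^1dx\,x\;\Tr\big[S_y\,e^{-i\omega S_y}\,\cH^a(x,\xi,t)\big],\qquad\tan\frac\omega2=\frac{\Delta_T}{2M}.\;}
\end{equation}
It holds at every $\xi$ in the physical range. For the nucleon, Eq.~(\ref{nucleon}) reduces the right side to $\int dx\,x\,(H+E)$.

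We next set $\xi=0$ and expand in $\Delta_T$. The components $\cT^{00}$ and $\cT^{33}$ are even in $\boldsymbol\Delta$, and at $\boldsymbol\Delta=0$ they contain only ranks 0 and 2. The forward value of $K_2=A_2$ is therefore $F=\alpha+\beta S_z^2$, that is,
\begin{equation}
\label{beta}
\int dx\,x\,\cH^a_{\lambda\lambda}(x,0,0)=\alpha_a+\beta_a\lambda^2 .
\end{equation}
Here $\beta_a$ measures how the momentum fraction of parton $a$ depends on the alignment of the target. It is a moment of an ordinary tensor polarized parton distribution. For $j=1/2$ we set $\beta_a=0$.

The coefficient of $\Delta^m$ in $\cT^{0k}$ has two vector indices, so its rank is at most 2. Its rank is odd, so it is a pure dipole, and Eq.~(\ref{defB}) gives
\[
\cT^{0k}=iMg(0)\,({\bf S}\times\boldsymbol\Delta)^k+O(\Delta^3).
\]
The rest frame angular momentum, $-i\epsilon^{imk}\,\partial(\cT^{0k}/2M)/\partial\Delta^m$ at $\boldsymbol\Delta=0$, is thus $g(0)S^i$, as stated in Section~\ref{sec2}.

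It follows that $K_2=F-ig(0)\Delta_TS_y/M+O(\Delta_T^2)$. Inverting Eq.~(\ref{K}) with $\theta_\pm=\Delta_T/2M+O(\Delta_T^3)$, we find
\[
A_2=F+\frac{i\Delta_T}{2M}\Big(\{S_y,F\}-2g(0)S_y\Big)+O(\Delta_T^2).
\]
Now $(S_y)_{\lambda,\lambda+1}=-(S_y)_{\lambda+1,\lambda}=ic_\lambda/2$. Comparison with Eq.~(\ref{defE}) yields
\begin{equation}
\label{pair}
g_a(0)=\int dx\,x\left[\frac{\cH^a_{\lambda\lambda}+\cH^a_{\lambda+1,\lambda+1}}2+\cE^a_\lambda\right](x,0,0),\qquad\lambda=-j,\dots,j-1 .
\end{equation}
Every pair of neighboring helicities gives the same number. For $j\ge3/2$ this ties the off-forward GPDs to inclusive scattering, since Eqs.~(\ref{beta}) and (\ref{pair}) imply
\begin{equation}
\label{constraint}
\int dx\,x\,\big[\cE^a_{\lambda-1}-\cE^a_\lambda\big](x,0,0)=2\lambda\,\beta_a,\qquad|\lambda|\le j-1 .
\end{equation}

We can now compare the two definitions of angular momentum. With $u_\pm=\lambda(\lambda\pm1)$ we have
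\[
c_\lambda^2=j(j+1)-u_+,\qquad\int dx\,x\,\cE_\lambda(x,0,0)=g(0)-\alpha-\beta\,(u_++\tfrac12),
\]
and the same expressions with $u_-$ hold for $\lambda-1$. We insert them in Eq.~(\ref{elastic}) and use $u_+-u_-=2\lambda$ and $u_+^2-u_-^2=4\lambda^3$. The result is
\begin{equation}
\label{diff}
J^a_\lambda(0)=\lambda\,g_a(0)+\lambda\Big[j(j+1)-\hf-\lambda^2\Big]\beta_a .
\end{equation}

The momentum sum rule gives $\sum_a\beta_a=0$, and $\sum_ag_a(0)=1$ for every spin \cite{CLL}. Both definitions therefore add up to $\lambda$. They share it differently among the partons when $j\ge1$ and $\beta_a\ne0$.

For the deuteron, Eqs.~(\ref{deut}) and (\ref{pair}) reproduce Eq.~(\ref{CCFL}), and $\beta=-\int dx\,x\,H_5(x,0,0)$. The last term of Eq.~(\ref{diff}) is then precisely the difference between Eqs.~(\ref{TL}) and (\ref{CCFL}). For $j\ge3/2$ this term is not proportional to $\lambda$. In a spin 3/2 nucleus such as $^7$Li,
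\[
J^a_{3/2}(0)-3J^a_{1/2}(0)=-3\beta_a .
\]
The light-front angular momentum of a parton species thus has an octupole part, which is fixed by the forward distributions.

\section{Transition generalized parton distributions and $N\to\Delta$ sum rule}
\label{sec5}
As an application with unequal spins and masses we take $p\to\Delta^+$ and the flavor combination $u-d$, with $M=m_N$ and $M'=m_\Delta$. The transition angular momentum of Ref.~\cite{KWGW} is our $J_{1/2}(0)$. The bracket in Eq.~(\ref{main}) is
\begin{equation}
\label{NDhel}
\hf\,\cH_{\hf\hf}+\frac{M'\big(\sqrt3\,\cH_{\frac32\hf}+2\,\cH_{-\hf\hf}\big)-M\,\cH_{\hf,-\hf}}{2\Delta_T}.
\end{equation}

A complete set of four transition GPDs was given in Ref.~\cite{complete}, and their transverse multipoles were studied in \cite{KK}. We use the structures ${\cal K}_{1,2,3}$ and ${\cal K}_X$ of Eqs.~(22) and (42) of Ref.~\cite{complete}, with GPDs $G_{1,2,3}$ and $H_X$. At $\xi=0$ and $P^+=1$, after use of the Dirac equation, this parametrization is
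\begin{equation}
\label{NDpar}
\cH=\hf\sqrt{\frac23}\left[\frac{Z_1-(M'+M)Z_3}{M}\,G_1+\frac{2Z_2-(M'^2-M^2)Z_3}{M^2}\,G_2-\frac{t\,Z_3}{M^2}\,G_3+MZ_4\,H_X\right],
\end{equation}
where $\sqrt{2/3}$ is the isospin factor and
\[
Z_1=\Delta_\alpha\bar u^\alpha\nsl\gamma_5u,\qquad Z_2=\Delta_\alpha\bar u^\alpha\gamma_5u,\qquad Z_3=n_\alpha\bar u^\alpha\gamma_5u,\qquad Z_4=n_\alpha\bar u^\alpha\nsl\gamma_5u .
\]

The Rarita-Schwinger spinors are $u^\alpha_{3/2}=\epsilon'^\alpha_{1}u'_{1/2}$ and $u^\alpha_{\pm1/2}=\sqrt{2/3}\,\epsilon'^\alpha_0u'_{\pm1/2}+\sqrt{1/3}\,\epsilon'^\alpha_{\pm1}u'_{\mp1/2}$. Write $\delta=M'-M$ and $\rho=(M'^2-M^2+t)/2M'$. The boosts (\ref{L}) give
\begin{gather*}
\bar u'\gamma_5u=\delta\,\sigma_3-\Delta_T\,\sigma_1,\qquad\bar u'\nsl\gamma_5u=2\sigma_3,\\
\epsilon'^*_{\pm1}\cdot\Delta=\pm\frac{\Delta_T}{\sqrt2},\qquad\epsilon'_0\cdot\Delta=\rho,\qquad\epsilon'_{\pm1}\cdot n=0,\qquad\epsilon'_0\cdot n=\frac1{M'} .
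\end{gather*}
The amplitudes $(\lambda',\lambda)$ of each structure, and their combination (\ref{NDhel}), are then as follows, in units of $\sqrt{2/3}$:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc|c}
&(\hf,\hf)&(\frac32,\hf)&(-\hf,\hf)&(\hf,-\hf)&\text{Eq.~(\ref{NDhel})}\\ \hline
Z_1&2\rho&\sqrt3\,\Delta_T&-\Delta_T&-\Delta_T&\rho+\hf(M'+M)\\
Z_2&\rho\delta+\frac t2&\frac{\sqrt3}2\,\delta\,\Delta_T&-(\rho+\frac\delta2)\Delta_T&-(\rho+\frac\delta2)\Delta_T&0\\
Z_3&\delta/M'&0&-\Delta_T/M'&-\Delta_T/M'&-\hf\\
Z_4&2/M'&0&0&0&1/M'
\end{array}
\]
The zero for $Z_2$ checks the mass dependence of Eq.~(\ref{main}). This structure arises from a term $P^\mu P^\nu$ in $T^{\mu\nu}$, which has no $+k$ component at $P_\perp=0$.

Combining the last column with Eq.~(\ref{NDpar}), we obtain
\begin{equation}
\label{NDt}
J^{u-d}_{1/2}(t)=\frac16\int dx\,x\left[\frac{(M'+M)(3M'-M)+t}{MM'}\,G_1+\frac{M'^2-M^2}{M^2}\,G_2+\frac t{M^2}\,G_3+\frac{2M}{M'}\,H_X\right].
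\end{equation}
The magnetic and electric GPDs are related to $G_{1,2,3}$ by the Jones-Scadron relations, Eq.~(28) of Ref.~\cite{complete}. At $t=0$ these are
\[
H_M=\frac{3M'+M}{3M'}\,G_1+\frac{2\delta}{3M}\,G_2,\qquad H_E=\frac{\delta}{3M'}\,G_1+\frac{2\delta}{3M}\,G_2 .
\]
Eliminating $G_1$ and $G_2$ from Eq.~(\ref{NDt}) gives the transition sum rule,
\begin{equation}
\label{ND}
\boxed{\;J^{u-d}_{p\to\Delta^+}=\int dx\,x\left[\frac{5m_\Delta-m_N}{8m_N}\,H_M-\frac{3(m_\Delta-m_N)}{8m_N}\,H_E+\frac{m_N}{3m_\Delta}\,H_X\right](x,0,0).\;}
\end{equation}

For equal masses, and with only $H_M$ retained, this is the large $N_c$ relation $\int dx\,x\,H_M=2J^{u-d}_{p\to\Delta^+}$ of Ref.~\cite{KWGW}. At the physical masses the three coefficients are $0.70$, $-0.12$ and $0.25$. The coefficient of $H_M$ exceeds its large $N_c$ value by about 40\%.

\section{Conclusions}
We have expressed the angular momentum of each parton species through unpolarized twist-two GPDs for massive systems of any spin. The light-front sum rule, Eq.~(\ref{main}), holds for all $t\le0$ and includes transitions between different masses and spins. However large the spins, it involves at most five helicity amplitudes. The Breit frame sum rule, Eq.~(\ref{breit}), holds for elastic scattering at any physical $\xi$ and $t$.

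The two angular momenta differ by the tensor polarized momentum fraction $\beta_a$, with the coefficient given in Eq.~(\ref{diff}). A quark or gluon angular momentum quoted for a nucleus with $j\ge1$ should therefore state which definition is meant. All these relations follow from symmetry alone. As for the nucleon, their experimental use requires extracting the GPDs from exclusive data and extrapolating them in $t$, which we have not addressed.

\end{document}
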